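\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[The Bernstein--Walsh--Siciak property]{A characterization of the Bernstein--Walsh--Siciak property on Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small\textbf{Abstract.}
We give a necessary and sufficient condition for the Bernstein--Walsh--Siciak theorem to hold for the polynomials defined by a continuous plurisubharmonic exhaustion $\psi$ of a Stein manifold of dimension $N$. It replaces the curvature and integral estimate hypotheses of Sn\ae bjarnarson, and it is satisfied by every closed submanifold of $\C^m$. If $\psi$ has finite Monge--Amp\`ere mass $M$, the polynomials of degree at most $t$ form a space of dimension at most $(M+o(1))t^N/N!$. We show that this bound is attained exactly when the Siciak--Zakharyuta identity holds almost everywhere. Attaining it is necessary for the approximation theorem. It is sufficient on Riemann surfaces, but not on $\C^2$.}

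\section{Introduction}

The speed at which a function can be approximated by polynomials on a compact set $K\subset\C^N$ is governed by its domain of holomorphy. By the theorem of Bernstein, Walsh and Siciak \cite{Sic62}, if $K$ is regular and $f$ is holomorphic on $\{V_K<\log L\}$, then
\begin{equation}\label{rate}
\limsup_{t\to\infty}d_K(f,\PP_t)^{1/t}\le L^{-1}.
\end{equation}
Here $V_K$ is the Siciak--Zakharyuta extremal function, and $d_K(f,\PP_t)$ is the uniform distance on $K$ from $f$ to the polynomials of degree at most $t$.

On a Stein manifold $X$ with a plurisubharmonic (psh) exhaustion $\psi$, the role of $\PP_t$ is played by the holomorphic functions that are $O(e^{t\psi})$. Zeriahi \cite{Zer91,Zer96} developed this theory on parabolic manifolds, where $\psi$ is \emph{special}, that is, maximal outside a compact set. He proved \eqref{rate} on affine algebraic varieties. Aytuna and Sadullaev \cite{AS16} found a parabolic manifold whose only polynomials are the constants, so some hypothesis is needed. Sn\ae bjarnarson \cite[Theorem 3.2]{Sna} proved \eqref{rate} under two hypotheses on the form $\frac i2\partial\bar\partial e^\psi$, assumed to be a K\"ahler metric outside a compact set: a lower bound for its Ricci curvature and a mean value estimate on its geodesic balls. More recently, Sadullaev and Atamuratov \cite{SA} gave an analogue of the Bernstein--Walsh theorem on parabolic manifolds on which the polynomials are dense. For polynomials on $\C^N$ with exponents in a convex set, see \cite{MSS23a,MSS23b}.

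In this paper we determine exactly when the conclusion of Sn\ae bjarnarson's theorem holds. The polynomials must separate points and tangent vectors, and they must reach the growth of $\psi$, up to a factor $1-\epsilon$, on the boundaries of suitable large domains. No smoothness, curvature or volume condition is involved. When $\psi$ has finite Monge--Amp\`ere mass we also relate \eqref{rate} to the growth of $\dim\PP_t$, and in dimension one this gives a purely numerical criterion. We find in particular that density of the polynomials does not imply the rate \eqref{rate} prescribed by $V_K$, even on a parabolic plane domain.

Section 3 contains the statements, Section 4 the examples and Section 5 the proofs.

\section{Preliminaries}

Throughout, $X$ is a connected Stein manifold of dimension $N\ge1$ and $\psi\ge0$ is a continuous psh exhaustion of $X$. Compact sets are non-empty unless stated otherwise, and $dd^c=\frac i\pi\partial\bar\partial$. For $t\ge0$ put
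\[
\PP_t=\{p\in\OO(X):\ \sup_X|p|e^{-t\psi}<\infty\},\qquad \PP=\bigcup_t\PP_t .
\]
The members of $\PP$ are called polynomials. Let $\LL_\psi$ be the class of psh functions $u$ with $u-\psi$ bounded above, and let $\LL_\psi^+$ consist of those for which $u^+-\psi$ is bounded. These spaces do not change if a bounded function is added to $\psi$. The theorem in \cite{Sna} concerns a continuous $\varphi\in\LL_\psi^+$, and $\psi$ can then be replaced by $\varphi^+$. Our assumption that $\psi$ is continuous is therefore no restriction.

For a compact set $K$ let
\begin{align*}
V_K&=\sup\{u:\ u\in\LL_\psi,\ u|_K\le0\},\\
\Phi_K&=\sup\{|p|^{1/t}:\ t>0,\ p\in\PP_t,\ \|p\|_K\le1\}.
\end{align*}
Both may take the value $+\infty$. The function $\Phi_K$ is lower semicontinuous, and
\begin{equation}\label{basic}
0\le\log\Phi_K\le V_K,\qquad \psi-\max_K\psi\le V_K .
\end{equation}
If $\Phi_K(x)<\infty$, then
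\begin{equation}\label{BWineq}
|p(x)|\le\|p\|_K\Phi_K(x)^t,\qquad p\in\PP_t,\ t>0 .
\end{equation}

\begin{definition}
The algebra $\PP$ is \emph{separating} if it separates the points of $X$ and no non-zero tangent vector is annihilated by $dp$ for all $p\in\PP$.
\end{definition}

In that case, by compactness, every compact set has a neighborhood on which finitely many polynomials define an injective immersion.

We use the following standard results.
\begin{enumerate}[(A)]
\item On a Stein manifold, holomorphic functions extend from closed submanifolds (Cartan). The holomorphic hull of a compact set $Q$ lies in $\{\psi\le\max_Q\psi\}$. See \cite{Hor}. The set $\{u<0\}$ is Stein for every psh function $u$ \cite{DG}.
\item A continuous strictly psh function on $X$ is a uniform limit of smooth strictly psh functions \cite{Ric}. Every psh function on $X$ is a decreasing limit of smooth psh functions \cite{FN}.
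\item For locally bounded psh functions, $(dd^c\,\cdot\,)^N$ is weakly continuous under locally uniform, decreasing, and almost everywhere increasing convergence. If $h$ is the supremum of a family of psh functions that is locally bounded above, then its upper regularization $h^*$ is psh and $\{h<h^*\}$ is pluripolar \cite{BT}.
\end{enumerate}

\section{Results}

We first give a name to the conclusion of \cite[Theorem 3.2]{Sna} and introduce the condition which will characterize it.

\begin{definition}\label{def}
\begin{enumerate}[(i)]
\item The exhaustion $\psi$ has the \emph{BWS property} if \eqref{rate} holds whenever $K$ is compact, $\varphi\in\LL_\psi^+$ is continuous, $\varphi|_K\le0$, $L>1$ and $f\in\OO(\{\varphi<\log L\})$.
\item The exhaustion $\psi$ is \emph{attained by polynomials} if for every compact $K$ and every $\epsilon>0$ there is an open set $\Omega$ with $K\subset\Omega\Subset X$ and
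\[
\log\Phi_K>(1-\epsilon)\psi\qquad\text{on }\partial\Omega .
\]
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}[(i)]
\item $\psi$ has the BWS property.
\item $\PP$ is separating and $\psi$ is attained by polynomials.
\item $\PP$ is separating and $\log\Phi_K=V_K$ on $X$ for every compact $K$.
\item For every compact $K$, every $L\ge1$ and every $f$ holomorphic in a neighborhood of $\{V_K\le\log L\}$,
\[
\limsup_{t\to\infty}d_K(f,\PP_t)^{1/t}<L^{-1}.
\]
\end{enumerate}
\end{theorem}

Statement (iv) gives \eqref{rate} for every $\varphi\in\LL_\psi$ with $\varphi|_K\le0$, with no continuity or lower bound for $\varphi$ and no regularity of $K$. By \cite{Sna}, the hypotheses of that paper imply (i), and hence all four statements. They are not necessary, even after a bounded change of $\psi$, as we show in Section 4. Our proof does not use $L^2$ estimates, and it does not give the uniformity in $L$ from which a Winiarski theorem is derived in \cite{Sna}.

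Condition (ii) can be read off whenever $\psi$ is built from holomorphic functions.

\begin{corollary}\label{cor}
Suppose that $\PP$ is separating and that there are $g_i\in\OO(X)$ and $t_i>0$, with $i$ in any index set, such that $h=\sup_i t_i^{-1}\log^+|g_i|$ satisfies $h/\psi\to1$ at infinity. Then (i)--(iv) hold. In particular they hold for every connected closed submanifold $X\subset\C^m$ of positive dimension with $\psi=\log(1+\|z\|^2)$.
\end{corollary}

The last case can also be approached through the extension theorem for psh functions of Coman, Guedj and Zeriahi \cite{CGZ}. In Theorem \ref{main}, by contrast, there need not be a proper polynomial embedding of $X$.

We now assume that
\[
M:=\int_X(dd^c\psi)^N<\infty .
\]
By Lemma \ref{mass} this is so if $\psi\in\LL_\tau$ for a special exhaustion $\tau$, the case singled out in \cite{Sna}.

\begin{theorem}\label{dimension}
If $M<\infty$, then $\limsup_{t\to\infty}N!\,t^{-N}\dim\PP_t\le M$. Moreover, the following are equivalent.
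\begin{enumerate}[(a)]
\item $\limsup_{t\to\infty}N!\,t^{-N}\dim\PP_t=M$.
\item $\lim_{t\to\infty}N!\,t^{-N}\dim\PP_t=M$.
\item For every compact $K$, $\log\Phi_K=V_K$ almost everywhere.
\end{enumerate}
\end{theorem}

Bounds of order $t^N$ go back to Demailly \cite{Dem85} and Zeriahi \cite{Zer91}. For special exhaustions the constant $M$ also governs the Kolmogorov diameters studied in \cite{AS14}. The main point of Theorem \ref{dimension} is the case of equality. It has counterparts for line bundles on compact manifolds, due to Hisamoto \cite{His} and to Darvas and Xia \cite{DX}. Here no compactification is assumed.

\begin{theorem}\label{finite}
If $M<\infty$, then the following are equivalent.
\begin{enumerate}[(i)]
\item $\psi$ has the BWS property.
\item $\log\Phi_K=V_K$ on $X$ for every compact $K$.
\item $\PP$ separates points, and $\liminf_{x\to\infty}\log\Phi_B(x)/\psi(x)\ge1$ for one compact set $B$ with non-empty interior.
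\end{enumerate}
They imply $\dim\PP_t\sim Mt^N/N!$. If $N=1$, they are equivalent to
\[
\limsup_{t\to\infty}\frac{\dim\PP_t}{t}=\int_Xdd^c\psi .
\]
\end{theorem}

\section{Examples}

\textbf{4.1. The examples of \cite{Sna}.}
All of these are instances of Corollary \ref{cor}. Let $X$ be an affine algebraic manifold and $g$ a proper polynomial map on $X$, and take $\psi=\log(1+\|g\|^2)$. The coordinate functions lie in $\PP$ by the \L ojasiewicz inequality, so $\PP$ is separating. The assumption in \cite{Sna} that $g$ has full rank is not needed. On $\C^N/\Z^N$ with $\psi=\|\operatorname{Im}z\|$, use $g_a=e^{2\pi i\langle z,a\rangle}$ and $t_a=2\pi\|a\|$ for $a\in\Z^N\setminus\{0\}$. On the complement of the graph $\{F=0\}$, where $F=z_N-f(z')$, use the proper embedding $(z',F,1/F)$.

\medskip
\textbf{4.2. A curve for which the curvature hypothesis fails.}
Let
\[
X=\{x=(z,w)\in\C^2:\ e^z+e^w=1\},\qquad\psi=\log(1+\|x\|^2).
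\]
This is a connected curve, namely the maximal abelian cover of $\C\setminus\{0,1\}$. Its functions of polynomial growth were studied in \cite{Dem79}. By Corollary \ref{cor}, $\psi$ has the BWS property.

We claim that no psh function $\tilde\psi$ with $\tilde\psi-\psi$ bounded is Ricci compensable in the sense of \cite{Sna}. Otherwise $\tilde\omega=\frac i2\partial\bar\partial e^{\tilde\psi}$ is smooth and positive outside a compact set, and there is a continuous psh function $\theta=O(\psi+1)$ with $\frac i2\partial\bar\partial\theta+\operatorname{Ricci}(\tilde\omega)\ge0$ there. We may assume $\tilde\psi\ge0$. Below, lengths and gradients are Euclidean, and $c,C>0$ are constants independent of $r$.

The form $\alpha=e^{-w}dz$ has no zeros. The Euclidean metric is $e^s\frac i2\alpha\wedge\bar\alpha$ with $s=\log(|e^z|^2+|e^w|^2)$. Near infinity write $\tilde\omega=m\frac i2\alpha\wedge\bar\alpha$, so that $m\ge\frac14e^s|\nabla\tilde\psi|^2$, and extend $m$ to a smooth positive function on $X$. For large $C$ the function $\theta/2-\log m+C\psi$ is subharmonic on $X$.

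Fix $o\in X$ and let $r$ be a large regular value of $\tilde\psi$. Let $D$ be the component of $\{\tilde\psi<r\}$ containing $o$, and let $\eta=k\,d\ell$ be its harmonic measure at $o$. The submean inequality gives
\begin{equation}\label{curve}
\int s\,d\eta\le Cr-2\int\log|\nabla\tilde\psi|\,d\eta .
\end{equation}

On $\partial D$ we have $\|x\|\asymp e^{r/2}$. Since $\|\re x\|^2-\|\operatorname{Im}x\|^2$ is harmonic, $\int\|\re x\|^2d\eta\ge ce^r$, and so $\int\|\re x\|\,d\eta\ge ce^{r/2}$. Now $s\ge(\re z)^++(\re w)^+-\log2$, and $\re z$, $\re w$ are harmonic. Thus the left side of \eqref{curve} is at least $ce^{r/2}$.

The Green function $G$ of $D$ with pole $o$ is at most $\log(Ce^{r/2}/|z-z(o)|)$. Hence $G\le C(r-\tilde\psi)$ on a fixed small circle around $o$, and by the maximum principle also on the part of $D$ outside it. Therefore $k\le C|\nabla\tilde\psi|$, and Jensen's inequality gives
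\[
-\int\log|\nabla\tilde\psi|\,d\eta\le C+\log\operatorname{length}(\partial D).
\]
As $e^z+e^w-1$ has exponential type, Jensen's formula shows that $X\cap\{\|x\|<R\}$ has area $O(R^3)$. By Caccioppoli's inequality, $\int|\nabla\tilde\psi|^2\le e^{Cr}$ over $\{r<\tilde\psi<r+1\}$. The coarea formula then provides arbitrarily large regular values $r$ with $\operatorname{length}(\partial D)\le e^{Cr}$. For these, \eqref{curve} reads $ce^{r/2}\le Cr$, a contradiction.

\medskip
\textbf{4.3. Complements of polar sets.}
Let $E\subset\C$ be compact and polar. Let $\nu$ be a probability measure on $E$ whose potential $U(z)=\int\log|z-a|\,d\nu(a)$ equals $-\infty$ on $E$. Such measures exist by Evans' theorem. Then
\[
\psi=\max\{0,\log|z|,-U\}
\]
is a special exhaustion of $X=\C\setminus E$, and $M=2$. We claim that \emph{$\psi$ has the BWS property if and only if $\nu$ is purely atomic}.

Let $f\in\PP_t$. Since $z\in\PP_1$ and $\dim\PP_k=O(k)$, the function $f$ satisfies a non-trivial algebraic equation over $\C[z]$, with leading coefficient $q$, say. Then $qf$ is bounded near $E$ and has polynomial growth. It extends across $E$, so $f$ is rational.

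Suppose $f$ has a pole of order $k$ at $a\in E$. The function $\log|f|+tU$ is subharmonic and bounded above in a punctured disc around $a$. It extends subharmonically, and this forces $k\le t\nu(\{a\})$. Conversely, $(z-a)^{-k}\in\PP_t$ for all such $k$. Hence
\[
\dim\PP_t=1+\lfloor t\rfloor+\sum_{a\in E}\lfloor t\nu(\{a\})\rfloor,\qquad
\lim_{t\to\infty}\frac{\dim\PP_t}t=1+\sum_{a\in E}\nu(\{a\}),
\]
and the claim follows from Theorem \ref{finite}.

By Runge's theorem $\PP$ is dense in $\OO(X)$ if the atoms are dense in $E$. Let $E$ be a polar Cantor set. Let $\nu$ be the average of three probability measures on $E$: an Evans measure, a measure with dense atoms, and a non-atomic measure. Then the polynomials are dense, but both the BWS property and the identity $\log\Phi_K=V_K$ fail.

\medskip
\textbf{4.4. The dimension count is not sufficient on $\C^2$.}
Let $s(z)=\sum_{j\ge1}2^{-j}\log|1-z/j|$ and $\psi_0=\log^+|z|+s^+$. On $\C^2$ define
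\[
\psi(z,w)=\max\Big\{\psi_0(z),\ \sup_{k\ge1}\Big(2\big(1-\tfrac1k\big)\log^+|z|+\tfrac2k\log|w|-k\Big)\Big\}.
\]
Locally only finitely many terms matter, so $\psi$ is a continuous psh exhaustion. It is at most $\log(1+|z|^2+|w|^2)+C$, and so $M\le4$ by Lemma \ref{mass}.

If $b\ge1$ and $d=a+b$, the terms $k=1$ and $k=d$ give
\[
|z^aw^b|\le\max\{|w|^d,\ |w|\max(1,|z|)^{d-1}\}\le C_de^{d\psi/2}.
\]
Thus $\dim\PP_t\ge(2+o(1))t^2$. By Theorem \ref{dimension}, $M=4$ and (a)--(c) hold. Also $\PP=\C[z,w]$ is dense.

On the other hand $\psi(j,0)=\log j$ for integers $j\ge1$. So for $p\in\PP_t$ the ordinary polynomial $p(z,0)$ has degree at most $t$. If $K$ is the closed unit bidisc, it follows that
\[
\log\Phi_K(z,0)\le\log^+|z|,\qquad\text{whereas}\qquad V_K(z,0)\ge\log^+|z|+s^+(z)-C .
\]
Since $s(-x)\to\infty$ as $x\to+\infty$, the BWS property fails.

\section{Proofs}

We begin with two lemmas for Theorem \ref{main}. The first is Oka's classical device of lifting a polyhedron to a polydisc. It gives the rate of approximation in terms of $\Phi_K$, so the real problem is to compare $\Phi_K$ with $V_K$.

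\begin{lemma}\label{oka}
Let $\PP$ be separating, $K\subset\Omega\Subset X$ with $K$ compact and $\Omega$ open, and $L\ge1$. If $\Phi_K>L$ on $\partial\Omega$, then $\limsup_td_K(f,\PP_t)^{1/t}<L^{-1}$ for every $f\in\OO(\Omega)$.
\end{lemma}

\begin{proof}
By compactness there are $L_1>L$ and $p_j\in\PP_{t_j}$, $1\le j\le m$, such that $\|p_j\|_K\le1$ and $\max_j|p_j|^{1/t_j}>L_1$ on $\partial\Omega$. Add further $p_j\in\PP_{t_j}$ with $\|p_j\|_K\le1$, $m<j\le k$, so that $p=(p_1,\dots,p_k)$ is an injective immersion near $\overline\Omega$. Put
\[
\Delta=\{\zeta\in\C^k:\ |\zeta_j|<L_1^{t_j}\text{ for }j\le m\},\qquad\Pi=\Omega\cap p^{-1}(\Delta).
\]
Then $K\subset\Pi=\overline\Omega\cap p^{-1}(\Delta)$, so $p:\Pi\to\Delta$ is a proper embedding. By (A), $f=\sum_\alpha c_\alpha p^\alpha$ on $\Pi$, where $\sum c_\alpha\zeta^\alpha$ converges on $\Delta$.

Write $d(\alpha)=\sum_j\alpha_jt_j$, so that $p^\alpha\in\PP_{d(\alpha)}$. For $L<\lambda<L_1$ we get
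\[
d_K(f,\PP_t)\le\sum_{d(\alpha)>t}|c_\alpha|\le\lambda^{-t}\sum_\alpha|c_\alpha|\lambda^{d(\alpha)},
\]
and the last series converges.
\end{proof}

\begin{lemma}\label{ubp}
Let $D$ be an open neighborhood of the compact set $K$, and let $\lambda>1$. Suppose that $\limsup_td_K(f,\PP_t)^{1/t}<\lambda^{-1}$ for every $f\in\OO(D)$. Then there are $C\ge1$ and a compact set $Q$ with non-empty interior such that $K\subset Q\subset D$ and
\[
d_K(f,\PP_t)\le C\lambda^{-t}\|f\|_Q,\qquad f\in\OO(D),\ t\ge0 .
\]
\end{lemma}

\begin{proof}
The seminorms $f\mapsto\lambda^td_K(f,\PP_t)$ are continuous and pointwise bounded on the Fr\'echet space $\OO(D)$. By the Banach--Steinhaus theorem they are equicontinuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(iii)$\Rightarrow$(iv). The set $\{V_K\le\log L\}=\{\Phi_K\le L\}$ is closed, and by \eqref{basic} it is compact. Apply Lemma \ref{oka} to a relatively compact neighborhood of it on which $f$ is holomorphic.

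(iv)$\Rightarrow$(i). We have $\varphi\le V_K$, so $\{V_K\le\log L'\}\subset\{\varphi<\log L\}$ for $1<L'<L$. Let $L'\to L$.

(i)$\Rightarrow$(ii). Let $K$ be compact and $c=\max_K\psi$. Applying (i) with $\varphi=\psi-c$ shows that $\PP$ is dense in $\OO(X)$, and hence separating. It is now enough to prove $\log\Phi_K\ge\psi-c$, for then we can take $\Omega=\{\psi<r\}$ with $r$ large.

Suppose instead that $\Phi_K(x_0)<\lambda<L<e^{\psi(x_0)-c}$. Put $D=\{\psi<c+\log L\}$, so that $x_0\notin D$, and take $C$ and $Q$ from Lemma \ref{ubp}. Given a non-zero $p\in\PP_m$, $m\ge1$, choose $q_n\in\PP_n$ for $0\le n\le m$ with $q_0=0$, $q_m=p$ and $\|p-q_n\|_K\le2C\lambda^{-n}\|p\|_Q$. By \eqref{BWineq},
\[
|p(x_0)|\le\sum_{n=1}^m\|q_n-q_{n-1}\|_K\Phi_K(x_0)^n\le4C\lambda\|p\|_Q\sum_{n\ge1}\Big(\frac{\Phi_K(x_0)}\lambda\Big)^n .
\]
The constant does not depend on $p$. Applying this to the powers of $p$ gives $|p(x_0)|\le\|p\|_Q$. By density, $x_0$ lies in the holomorphic hull of $Q$. This hull is contained in $D$ by (A), a contradiction.

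(ii)$\Rightarrow$(iii). Fix a compact set $K$, a point $x_0\in X$, a number $0<\epsilon<\frac12$, and $u\in\LL_\psi$ with $u|_K\le0$. Replacing $u$ by $u^+$, we assume $0\le u\le\psi+C_0$. We shall prove
\begin{equation}\label{goal}
\log\Phi_K(x_0)\ge\frac{1-2\epsilon}{1+\epsilon}\,u(x_0),
\end{equation}
which together with \eqref{basic} gives (iii). Choose $r$ so large that $\epsilon r\ge C_0$ and that $S=\{\psi\le r\}$ contains $K\cup\{x_0\}$.

\emph{Step 1: approximation of entire functions.} Let $\Lambda>1$. Apply Definition \ref{def}(ii), with $\frac12$ in place of $\epsilon$, to the set $\{\psi\le r'\}$, where $r'>\max\{r,2\log\Lambda\}$. This gives a relatively compact open set containing $S$ on whose boundary $\Phi_S>\Lambda$. By Lemmas \ref{oka} and \ref{ubp} there are a compact set $Q_\Lambda$ with non-empty interior and a constant $C_\Lambda$ such that
\begin{equation}\label{entire}
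d_S(a,\PP_t)\le C_\Lambda\Lambda^{-t}\|a\|_{Q_\Lambda},\qquad a\in\OO(X),\ t\ge0 .
\end{equation}

\emph{Step 2: a weight which is polynomial near infinity.} By hypothesis and compactness there are an open set $\Omega$ with $S\subset\Omega\Subset X$ and $p_j\in\PP_{t_j}$, $1\le j\le m$, such that $\|p_j\|_S\le1$ and $\max_jt_j^{-1}\log|p_j|>(1-\epsilon)\psi$ on $\partial\Omega$. For an integer $n\ge1$ put
\[
g_0=1,\qquad g_j=p_j^{\lfloor n/t_j\rfloor},\qquad h=\frac1n\log\max_{0\le j\le m}|g_j| .
\]
Then $g_j\in\PP_n$ and $h=0$ on $S$. Fix $n$ so large that $h>(1-\epsilon)\psi$ on $\partial\Omega$. As $\epsilon\psi\ge C_0$ on $\partial\Omega$, we have $h>(1-2\epsilon)u$ on $\partial\Omega$, and hence near it. Therefore
\[
v=\begin{cases}\max\{(1-2\epsilon)u,\,h\}&\text{on }\Omega,\\ h&\text{on }X\setminus\Omega\end{cases}
\]
is psh. It equals $(1-2\epsilon)u$ on $S$, and $v\le h+C_1$ on $X$ for some constant $C_1$.

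\emph{Step 3: entire functions which detect $v(x_0)$.} Following Bremermann \cite{Bre}, consider the Hartogs domain
\[
H=\{(x,\lambda)\in X\times\C:\ |\lambda|<e^{-nv(x)}\}.
\]
It is Stein by (A), and its fiber over $x_0$ is a closed submanifold. Extend the function $(1-\lambda e^{nv(x_0)})^{-1}$ from this fiber to a function $F=\sum_kF_k(x)\lambda^k$ in $\OO(H)$. Then $F_k\in\OO(X)$. Since $v=0$ on $K$, the Cauchy estimates give
\begin{equation}\label{Fk}
F_k(x_0)=e^{knv(x_0)},\qquad\limsup_{k\to\infty}\|F_k\|_K^{1/k}\le1 .
\end{equation}

\emph{Step 4: division by the $g_j$.} Let $b=e^{-nC_1}$ and let $\Delta\subset\C^{m+1}$ be the polydisc of radius $b$ about $0$. The set $H'=\{(x,\lambda):|\lambda|\max_j|g_j(x)|<b\}$ is contained in $H$. The map $(x,\lambda)\mapsto(x,\lambda g_0(x),\dots,\lambda g_m(x))$ identifies $H'$ with the closed submanifold
\[
\{(x,\zeta)\in X\times\Delta:\ \zeta_j=\zeta_0g_j(x),\ 1\le j\le m\}.
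\]
By (A), $F$ extends from it to a holomorphic function $\sum_\alpha a_\alpha(x)\zeta^\alpha$ on $X\times\Delta$. Comparing powers of $\lambda$ and using the Cauchy estimates, we obtain
\begin{equation}\label{division}
F_k=\sum_{|\alpha|=k}a_\alpha g^\alpha,\qquad\sum_{|\alpha|=k}\|a_\alpha\|_Q\le C'_Q\,(2/b)^k
\end{equation}
for every compact $Q\subset X$. It is essential that $b$ does not depend on $Q$.

\emph{Step 5: replacing the coefficients by polynomials.} Choose $\Lambda>1$ with $\Lambda^\epsilon\ge4/b$. For $|\alpha|=k$, \eqref{entire} provides $q_\alpha\in\PP_{\epsilon k}$ with
\[
\|a_\alpha-q_\alpha\|_S\le2C_\Lambda\Lambda^{-\epsilon k}\|a_\alpha\|_{Q_\Lambda}.
\]
Put $P_k=\sum_{|\alpha|=k}q_\alpha g^\alpha\in\PP_{(n+\epsilon)k}$. As $|g^\alpha|\le1$ on $S$, \eqref{division} gives $\|F_k-P_k\|_S=O(2^{-k})$. Since $v(x_0)\ge0$, it follows from \eqref{Fk} that
\[
|P_k(x_0)|^{1/k}\to e^{nv(x_0)},\qquad\limsup_{k\to\infty}\|P_k\|_K^{1/k}\le1 .
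\]
Now \eqref{BWineq} yields $(n+\epsilon)\log\Phi_K(x_0)\ge nv(x_0)$, and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the maximum principle $h$ is bounded on compact sets. Thus $g_i\in\PP_{(1+\epsilon)t_i}$ for every $\epsilon>0$. If $c=\sup_Kh$, the polynomials $e^{-ct_i}g_i$ are bounded by $1$ on $K$, and so $(1+\epsilon)\log\Phi_K\ge h-c$. Hence $\psi$ is attained by polynomials, with $\Omega=\{\psi<r\}$ for large $r$. For $X\subset\C^m$ take the coordinate functions and $t_i=\frac12$.
\end{proof}

We turn to the case of finite mass. The next lemma is Taylor's comparison argument \cite{Tay}.

\begin{lemma}\label{mass}
Let $u$ and $v$ be locally bounded psh functions on $X$. If $v$ is an exhaustion and $u-v$ is bounded above, then $\int_X(dd^cu)^N\le\int_X(dd^cv)^N$.
\end{lemma}

\begin{proof}
Given a compact set $Q$ and $\epsilon>0$, take $C$ large. Then $\max\{u,(1+\epsilon)v-C\}$ equals $u$ near $Q$ and equals $(1+\epsilon)v-C$ outside a compact set. By Stokes' theorem its total mass is $(1+\epsilon)^N\int_X(dd^cv)^N$.
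\end{proof}

\begin{lemma}\label{glue}
\begin{enumerate}[(i)]
\item If $\rho$ is continuous and psh on $X$ and $K=\{\rho\le0\}$ is compact, then $V_K>0$ on $X\setminus K$.
\item There is a smooth strictly psh function $\tilde\psi\ge0$ with $\tilde\psi-\psi$ bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be continuous and psh. For $j\ge1$ choose $\delta_j>0$ with $|\delta_j\rho|<1$ on $\{\psi\le j+2\}$. Let $\psi_j=\max\{\psi,\,j+1+\delta_j\rho\}$ on $\{\psi<j+2\}$ and $\psi_j=\psi$ elsewhere. Then $\psi_j$ is continuous and psh, $0\le\psi_j-\psi\le j+2$, and $\psi_j-j-1=\delta_j\rho$ on $\{\psi\le j\}$. Taking $j$ large proves (i).

For (ii) let $\rho$ be smooth and strictly psh. Then $\sum_j2^{-j}\psi_j$ is continuous, strictly psh and within bounded distance of $\psi$. Apply (B).
\end{proof}

From now on $M<\infty$. Replacing $\psi$ by $\tilde\psi$ changes none of $\PP_t$, $V_K$, $\Phi_K$, nor, by Lemma \ref{mass}, the number $M$. So we assume that $\psi$ is smooth and strictly psh, and we write $\mu=(dd^c\psi)^N$. The following lemma is close to Zeriahi's compactness results for Lelong classes \cite{Zer00}.

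\begin{lemma}\label{green}
Let $B$ be compact with non-empty interior. Then $V=V_B^*$ is a locally bounded psh exhaustion and $\int_X(dd^cV)^N=M$.
\end{lemma}

\begin{proof}
Let $\mathcal F=\{u\in\LL_\psi:u\ge0,\ u|_B=0\}$. For $u\in\mathcal F$, Lemma \ref{mass} gives
\[
\int_Xdd^cu\wedge(dd^c\psi)^{N-1}\le\int_X(dd^c(u+\psi))^N\le2^NM .
\]
So on a relatively compact coordinate ball $U$ the Riesz masses of the members of $\mathcal F$ are uniformly bounded. In the Riesz decomposition $u=H_u-G_u$ on $U$, the Green potentials $G_u\ge0$ are therefore bounded in $L^1(U)$, and the harmonic functions $H_u$ satisfy $H_u\ge u\ge0$.

If $\mathcal F$ is uniformly bounded on some open subset of $U$, then the $H_u$ are bounded in $L^1$ there. By Harnack's inequality they are then locally uniformly bounded on $U$. Thus the set of points near which $\mathcal F$ is uniformly bounded is both open and closed. It contains the interior of $B$, so it is all of $X$.

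By Choquet's lemma, $V$ is almost everywhere the limit of an increasing sequence in $\mathcal F$. Hence its mass is at most $M$, by (C) and Lemma \ref{mass}. The opposite inequality follows from Lemma \ref{mass} and \eqref{basic}.
\end{proof}

Write $\bar v=\limsup_tN!\,t^{-N}\dim\PP_t$. By monotonicity this upper limit can be taken along the integers. The next proof uses the local Bergman kernel estimate in the manner of Berman \cite{Ber}.

\begin{proposition}\label{bergman}
We have $\bar v\le M$. If $\bar v=M$, then $\log\Phi_K\ge V_B^*$ almost everywhere whenever $K$ and $B$ are compact and $K\subset\operatorname{int}B$.
\end{proposition}

\begin{proof}
Put $V=V_B^*$ and $c=\max_B\psi$. Then $V\ge0$, $V=0$ on $K$, and $\psi\le V+c$. Let $\gamma>0$, and let $E$ be a compact, possibly empty, subset of $\{\log\Phi_K<V-2\gamma\}$. It suffices to find $a>0$ such that
\begin{equation}\label{deficit}
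\bar v\le M-a^N\mu(E).
\end{equation}

Choose $\eta>0$ with $2\log(1+\eta e^c)<\gamma$, and put $w=\log(e^V+\eta e^\psi)$. Then $V\le w<V+\gamma/2$, so $\int_X(dd^cw)^N\le M$ by Lemmas \ref{mass} and \ref{green}. Take smooth psh functions $V_j\searrow V$. For $0<\epsilon<1$ let
\[
\varphi_j=(1+\epsilon)\log(e^{V_j}+\eta e^\psi)\searrow(1+\epsilon)w .
\]
These functions are smooth, $\varphi_j\ge(1+\epsilon)V$, and
\[
dd^c\varphi_j\ge\frac{\eta e^\psi}{e^{V_1}+\eta e^\psi}\,dd^c\psi .
\]
So there are constants $a,b>0$, independent of $j$ and $\epsilon$, with $dd^c\varphi_j\ge a\,dd^c\psi$ on $E$ and $\varphi_j\le b$ on $B$. Choose $r$ with $B\cup E\subset\{\psi<r-1\}$ and $\epsilon(r-1-c)\ge b+1$, and let $\Omega=\{\psi<r\}$. For all large $j$ we have $\max_K\varphi_j<\gamma$. Fix such a $j$ and write $\varphi=\varphi_j$.

Give $\PP_n$ the norm $\|p\|_n^2=\int_\Omega|p|^2e^{-2n\varphi}d\mu$, and let
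\[
\beta_n(x)=\sup\{|p(x)|^2e^{-2n\varphi(x)}:\ p\in\PP_n,\ \|p\|_n\le1\}.
\]
Using orthonormal systems we see that $\dim\PP_n\le\int_\Omega\beta_n\,d\mu$.

Near a point of $\Omega$ there are coordinates in which $\varphi=\re q+\sum a_l|z_l|^2+O(\|z\|^3)$, with $q$ holomorphic and $a_l>0$. Apply the submean inequality to $|pe^{-nq}|^2$ with the weight $e^{-2n\sum a_l|z_l|^2}$ on the polydisc of radius $Rn^{-1/2}$. Taking $R=1$ shows that $\beta_n=O(n^N)$ uniformly on compact subsets of $\Omega$. Letting $n\to\infty$ and then $R\to\infty$ gives, pointwise on $\Omega$,
\[
\limsup_{n\to\infty}N!\,n^{-N}\beta_n\le(dd^c\varphi)^N/\mu .
\]

The uniform bound and \eqref{BWineq} show that for each compact $S\subset\Omega$,
\[
\beta_n(x)\le C_Sn^N\exp\big(2n(\log\Phi_S(x)+\max_S\varphi-\varphi(x))\big),\qquad x\in\Omega .
\]
For $S=B$ and $\psi(x)\ge r-1$, the inner bracket is at most $b-\epsilon V(x)\le-1$. Hence $n^{-N}\beta_n$ is uniformly bounded on all of $\Omega$. For $S=K$ and $x\in E$, the bracket is at most $-\gamma$, so $\beta_n\to0$ on $E$. Fatou's lemma now gives
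\[
\bar v\le\int_{\Omega\setminus E}(dd^c\varphi_j)^N\le\int_{\overline\Omega}(dd^c\varphi_j)^N-a^N\mu(E).
\]
Since $\overline\Omega$ is compact and independent of $j$, letting $j\to\infty$ and using (C) yields $\bar v\le(1+\epsilon)^NM-a^N\mu(E)$. Letting $\epsilon\to0$ proves \eqref{deficit}.
\end{proof}

\begin{lemma}\label{algebraic}
Let $F:X\to\C^m$ have components in $\PP_n$, $n\ge1$, and let $Y$ be the Zariski closure of $F(X)$.
\begin{enumerate}[(i)]
\item $Y$ is irreducible and $\dim Y\le N$. If $\dim Y=N$, then
\[
\liminf_{t\to\infty}N!\,t^{-N}\dim\PP_t\ge n^{-N}\deg Y .
\]
\item $F$ lifts to a map $F':X\to Y'\subset\C^{m'}$ into the normalization of $Y$, and the components of $F'$ lie in $\PP$.
\item For each open $\Omega\Subset X$ one can choose $F$, for some $m$ and $n$, so that it separates every pair of points of $\Omega$ that $\PP$ separates.
\item If $\PP$ separates points, then $\PP$ is separating.
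\end{enumerate}
\end{lemma}

\begin{proof}
(i) The ring $\C[Y]$ embeds in the integral domain $\OO(X)$, and ordinary polynomials of degree at most $k$ are sent into $\PP_{nk}$. Compare the Hilbert function of $Y$ with the bound $\dim\PP_{nk}=O(k^N)$ from Proposition \ref{bergman}.

(ii) A regular function on $Y'$ is a rational function on $Y$ which is integral over $\C[Y]$. Its pullback is meromorphic on $X$ and satisfies a monic equation with coefficients in $\PP$. It is therefore holomorphic and lies in $\PP$.

(iii) The analytic sets $\{(x,y):F(x)=F(y)\}$ form a decreasing directed family in $X\times X$. Such a family is stationary on relatively compact sets.

(iv) By (iii) we can choose $F$, and hence $F'$, injective on a given $\Omega$. Then $\dim Y'=N$. An injective holomorphic map from an $N$-dimensional manifold to a normal variety of dimension $N$ is biholomorphic onto an open set. So $F'$ is an immersion on $\Omega$.
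\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension}]
The upper bound is in Proposition \ref{bergman}, and (b)$\Rightarrow$(a) is trivial.

(a)$\Rightarrow$(c). Let $B_i$ be compact neighborhoods decreasing to $K$. By upper semicontinuity of the competing functions, $V_{B_i}\nearrow V_K$. Apply Proposition \ref{bergman} to each $B_i$.

(c)$\Rightarrow$(b). Embed $X$ properly in a Euclidean space. Let $K_i$ be its non-empty intersections with closed balls of rational center and radius. Outside a null set $Z$ we have $\log\Phi_{K_i}=V_{K_i}$ for all $i$. If $y\notin Z$ and $x\ne y$, choose $K_i$ containing $x$ but not $y$. By Lemma \ref{glue}(i), $\Phi_{K_i}(y)>1$. Thus
\begin{equation}\label{generic}
\PP\text{ separates each }y\notin Z\text{ from every other point of }X .
\end{equation}

Let $B$ be compact with non-empty interior. By Lindel\"of's theorem there are $p_i\in\PP_{t_i}$ such that $h_j=\max_{i\le j}t_i^{-1}\log^+|p_i|$ increases to $\log\Phi_B$, which equals $V_B^*$ almost everywhere. Let $0<M'<M$. By (C) and Lemma \ref{green} there are an open set $\Omega\Subset X$ and an index $j$ with $\int_\Omega(dd^ch_j)^N>M'$. By \eqref{generic} and Lemma \ref{algebraic}(iii), there is a map $G$ with components in $\PP$ which is injective on $\Omega\setminus Z$.

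For large $n$ the components of
\[
F_n=\big(p_1^{\lfloor n/t_1\rfloor},\dots,p_j^{\lfloor n/t_j\rfloor},G\big)
\]
lie in $\PP_n$, and $\frac1{2n}\log(1+\|F_n\|^2)\to h_j$ locally uniformly. With $\omega=\frac12dd^c\log(1+\|\zeta\|^2)$, it follows that $\int_\Omega F_n^*\omega^N>M'n^N$ for some $n$. In particular $F_n$ has rank $N$ somewhere, so the Zariski closure $Y$ of its image has dimension $N$. As $F_n$ is injective on $\Omega\setminus Z$,
\[
\deg Y=\int_Y\omega^N\ge\int_\Omega F_n^*\omega^N>M'n^N .
\]
Lemma \ref{algebraic}(i) gives $\liminf_tN!\,t^{-N}\dim\PP_t\ge M'$. Let $M'\to M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Theorem \ref{main} gives (i)$\Rightarrow$(ii).

Assume (ii). Lemma \ref{glue}(i), applied to one-point sets, shows that $\PP$ separates points. The growth condition in (iii) follows from \eqref{basic}.

Assume (iii). Then $\PP$ is separating by Lemma \ref{algebraic}(iv). On a compact set $K$ the function $\Phi_B$ is bounded by a constant $C$, by Lemma \ref{green}, and so $\Phi_K\ge\Phi_B/C$. Hence $\psi$ is attained by polynomials, and Theorem \ref{main} gives (i).

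By Theorem \ref{dimension}, (ii) implies $\dim\PP_t\sim Mt^N/N!$.

Finally let $N=1$ and $\bar v=M$, so that Theorem \ref{dimension}(c) and \eqref{generic} hold. Given an open set $\Omega\Subset X$, choose $F$ injective on $\Omega\setminus Z$. Its lift $F'$ is a non-constant map into a smooth curve, hence open. If $F'$ identified two points of $\Omega$, then disjoint neighborhoods of them would have images sharing an open set. This open set would contain a point outside the null set $F'(Z)$, contrary to the injectivity on $\Omega\setminus Z$. So $\PP$ separates points, and by Lemma \ref{algebraic}(iv) it is separating.

Let $K$ be compact, and take a compact set $B\supset K$ with non-empty interior. The psh functions $(\log\Phi_B)^*$ and $V_B^*$ agree almost everywhere, hence everywhere. By (C) and \eqref{basic},
\[
\log\Phi_K\ge\log\Phi_B\ge\psi-\max_B\psi
\]
outside a polar set $E$. Polar sets on a Riemann surface have zero length and $\psi$ is smooth, so $\psi(E)$ has measure zero. We can thus take $\Omega=\{\psi<r\}$ in Definition \ref{def}(ii), with $r\notin\psi(E)$ large. Theorem \ref{main} gives (i).
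\end{proof}

\end{document}
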